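\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spec}{\mathrm{sp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the majorization theorem for C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng, Robert, and Skoufranis described, by means of lower semicontinuous traces, the closed convex hull of the unitary orbit of a selfadjoint element in any unital C*-algebra. We give a short proof of their theorem and of the accompanying distance formula. An extreme point of the set of optimal separating functionals is shown to live on a factor summand of the bidual. In a factor, an elementary rearrangement then produces a single unitary conjugate that gives the required bound on this functional.
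\end{abstract}
\maketitle

\section{Introduction}

Convex combinations of the unitary conjugates of a selfadjoint matrix $b$ can be recognized from their eigenvalues. By a classical theorem of Uhlmann, they are the selfadjoint matrices $a$ with $\Tr(a)=\Tr(b)$ and $\Tr((a-t)_+)\leq \Tr((b-t)_+)$ for every real $t$, where $x_+$ is the positive part of $x$ (see \cite{AU, ando}). Analogues were found for factors in \cite{kamei, HN}, for von Neumann algebras on separable Hilbert spaces in \cite{HN}, and for certain simple C*-algebras in \cite{skoufranis, NS}.

Ng, Robert, and Skoufranis settled the general case in \cite{NRS}. To state their result, let $A$ be a unital C*-algebra with unitary group $\U(A)$. A trace on $A$ is an additive and positively homogeneous map $\tau\colon A_+\to[0,\infty]$ with $\tau(0)=0$ and $\tau(x^*x)=\tau(xx^*)$ for every $x\in A$. We write $\T(A)$ for the set of traces that are lower semicontinuous in the norm topology. No finiteness condition is imposed on them.

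\begin{theorem}[{\cite[Theorem 1.1]{NRS}}]\label{main}
For selfadjoint elements $a$ and $b$ of a unital C*-algebra $A$, the two conditions below are equivalent:
\begin{enumerate}[(i)]
\item
$a$ lies in the norm closure of the convex hull $\co\{ubu^*\mid u\in \U(A)\}$,
\item
$\tau((a-t)_+)\leq \tau((b-t)_+)$ and $\tau((-a-t)_+)\leq \tau((-b-t)_+)$ whenever $\tau\in \T(A)$ and $t\in \R$.
\end{enumerate}
\end{theorem}

Our purpose is to give a short proof of this theorem. With no extra work we obtain the stronger distance formula of \cite[Section 4]{NRS}. Given a trace $\tau$ and $r\geq 0$, let us write $a\prec_{\tau,r}b$ if
\begin{equation}\label{ineqs}
\tau((a-r-t)_+)\leq \tau((b-t)_+)\quad\hbox{and}\quad
\tau((-a-r-t)_+)\leq \tau((-b-t)_+)
\end{equation}
for all $t\in \R$.

\begin{theorem}[\cite{NRS}]\label{distance}
Let $a$ and $b$ be selfadjoint elements of a unital C*-algebra $A$, and let $r\geq 0$. The distance from $a$ to $\co\{ubu^*\mid u\in \U(A)\}$ is at most $r$ if and only if $a\prec_{\tau,r}b$ for every $\tau\in \T(A)$.
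\end{theorem}

The proof in \cite{NRS}, the only one known to us in this generality, passes to $A^{**}$ and then constructs convex combinations in an arbitrary von Neumann algebra. This takes a simultaneous diagonalization with central coefficients, repeated averaging by Dixmier's theorem, and several inductions with case distinctions over the center. The theory of submajorization has to be developed first, in order to treat infinite projections.

We work instead with separating functionals throughout, and never construct a convex combination. The functionals that witness the distance from $a$ to the convex hull form a weak* compact convex set, and an extreme point $\phi$ of this set is carried by a factor summand of $A^{**}$. This disposes of the center. Moreover, $\phi$ is normal on that factor, so we need not approximate $a$ in norm there. We need only find one conjugate $ubu^*$ on which $\phi$ is large. To do so we arrange the eigenvalues of $b$ in the order prescribed by $\phi$.

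The ingredients have familiar sources. The use of the Hahn--Banach and Kaplansky theorems to reach $A^{**}$ is taken from \cite{NRS}, where it is traced back to Day \cite{day}. The extreme point argument is modeled on de Branges' proof of the Stone--Weierstrass theorem \cite{debranges}. The quantity $\sup_u\phi(ubu^*)$ is a standard tool in the work of Alberti and Uhlmann \cite{AU}, and our estimate in semifinite factors is the classical argument behind von Neumann's trace inequality and Ky Fan's maximum principle \cite{fan}. Majorization in factors was treated thoroughly by Hiai and Nakamura \cite{HN}. What we contribute is the reduction in Proposition \ref{reduction}, and the observation that it leaves only an easy part of the factor case to be proved. We prove that part directly and assume no result on majorization, not even for matrices.

Section \ref{prelims} contains the easy implication of Theorem \ref{distance} and the textbook facts that we use. Section \ref{factors} deals with normal functionals on a factor. In Section \ref{general} we carry out the reduction to factors and deduce both theorems.

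\section{Preliminaries on traces and factors}\label{prelims}

Traces are monotone and invariant under unitary conjugation. Thus the relation $a\prec_{\tau,r}b$ is unaffected if $b$ is replaced by a unitary conjugate. It is also unaffected if $(a,b)$ is replaced by $(-a,-b)$. We begin with the easy implication, which is proved essentially as in \cite[Section 2]{NRS}.

\begin{proposition}\label{easy}
Let $A$ be a unital C*-algebra and $a,b\in A_\sa$. If the distance from $a$ to $\co\{ubu^*\mid u\in \U(A)\}$ is at most $r$, then $a\prec_{\tau,r}b$ for all $\tau\in \T(A)$.
\end{proposition}

\begin{proof}
Let $\tau\in \T(A)$, $t\in\R$, and $s>r$. Choose a convex combination $\sum_i\lambda_iu_ibu_i^*$ within distance $s$ of $a$. Then
\[
x:=a-s-t\leq \sum_i\lambda_iu_i(b-t)_+u_i^*=:y.
\]
Put $g_n=\min(nx_+,1)$. The elements $g_nxg_n$ are positive, converge to $x_+$ in norm, and satisfy
\[
\tau(g_nxg_n)\leq \tau(g_nyg_n)=\tau(y^{1/2}g_n^2y^{1/2})\leq \tau(y)=\tau((b-t)_+).
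\]
Letting first $n\to\infty$ and then $s\to r$, we get the first inequality of \eqref{ineqs} by lower semicontinuity. The second follows by changing the signs of $a$ and $b$.
\end{proof}

We shall use Kaplansky's density theorem for unitaries: if $A$ is a unital C*-algebra, then $\U(A)$ is strong* dense in $\U(A^{**})$ (\cite[Theorem 2]{GK}, \cite[Section II.4]{takesaki}).

We also need the following standard facts about a factor $M$ (see \cite[Chapters 6 and 8]{KR} or \cite[Chapter V]{takesaki}). Here $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence.

\begin{enumerate}[(F1)]
\item
If $M$ is semifinite, it has a faithful normal semifinite trace $\tau_M$, and $\tau_M\in \T(M)$. A projection $e$ is finite exactly when $\tau_M(e)<\infty$. In that case, $e\precsim f$ if and only if $\tau_M(e)\leq\tau_M(f)$. Equivalent finite projections are unitarily equivalent, the join of two finite projections is finite, and each nonzero projection dominates a nonzero finite one.
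\item
If $M$ is of type III, each nonzero projection $q$ is a sum of two, and also of an infinite sequence of, orthogonal projections equivalent to $q$. A countably decomposable projection, such as the support of a normal positive functional, is subequivalent to every nonzero projection. A projection that dominates one equivalent to $1$ is itself equivalent to $1$.
\end{enumerate}

When $M$ is of type III we set $\tau_M(0)=0$ and $\tau_M(x)=\infty$ for all nonzero $x\in M_+$. In this way every factor $M$ comes with a faithful trace $\tau_M\in \T(M)$.

\section{Factor case}\label{factors}

Our goal in this section is Proposition \ref{factor}. First we show how to sort the eigenvalues of an element along a given partition of the unit.

\begin{lemma}\label{sorting}
Let $M$ be a semifinite factor and let $b\in M_\sa$ have finite spectrum. Let $e_1,\dots,e_n$ be nonzero orthogonal projections with sum $1$, at most one of them infinite. Then some unitary conjugate $c$ of $b$ commutes with all the $e_i$ and satisfies
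\[
\min\spec(ce_i)\geq \max \spec(ce_{i+1})\quad\hbox{for }1\leq i<n,
\]
where the spectrum of $ce_i$ is computed in $e_iMe_i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If $n>1$, then $e_1$ or $e_n$ is finite. Replacing $b$ by $-b$ and reversing the order of the projections if necessary, we may assume that $e_1$ is finite.

Write $\tau=\tau_M$. Let $t$ be the largest point of $\spec(b)$ with $\tau(e_1)\leq\tau(1_{[t,\infty)}(b))$; the smallest point of $\spec(b)$ has this property, so $t$ exists. Put $f=1_{(t,\infty)}(b)$ and $g=1_{\{t\}}(b)$. Then
\[
\tau(f)<\tau(e_1)\leq \tau(f)+\tau(g).
\]
By (F1), $f\sim f'$ for some $f'\leq e_1$, and $e_1-f'\sim g'$ for some $g'\leq g$. So $f+g'\sim e_1$, and after conjugating $b$ by a unitary we may assume that $e_1=f+g'$. Now $e_1$ commutes with $b$, and we have $be_1\geq te_1$ and $b(1-e_1)\leq t(1-e_1)$. To finish, apply the induction hypothesis to $b(1-e_1)$ and $e_2,\dots,e_n$ in the factor $(1-e_1)M(1-e_1)$.
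\end{proof}

\begin{proposition}\label{factor}
Let $M$ be a factor, $a,b\in M_\sa$, and $r\geq 0$. If $a\prec_{\tau_M,r}b$, then every normal selfadjoint functional $\phi$ on $M$ satisfies
\begin{equation}\label{goal}
\inf_{u\in \U(M)}\phi(a-ubu^*)\leq r\|\phi\|.
\end{equation}
\end{proposition}

\begin{proof}
Write $\tau=\tau_M$. Given $\epsilon>0$, let $b'$ be a real Borel function of $b$ with finite spectrum and $\|b-b'\|\leq\epsilon$. Functional calculus gives $(\pm b-\epsilon-t)_+\leq(\pm b'-t)_+$, so that $a\prec_{\tau,r+\epsilon}b'$. Inequality \eqref{goal} for $b'$ and $r+\epsilon$ implies \eqref{goal} for $b$ and $r+2\epsilon$. Hence we may assume that $b$ has finite spectrum. Also, both sides of \eqref{goal} are norm continuous in $\phi$, so it is enough to treat a norm dense set of functionals $\phi$.

\medskip
\emph{Case 1: $M$ is semifinite.} The functionals $\tau(e\,\cdot)$, with $e$ a finite projection, separate the points of $M_\sa$. By the Hahn--Banach theorem, their real span is dense in the normal selfadjoint functionals. So we may assume that $\phi=\tau(d\,\cdot)$, where $d\in M_\sa$ is supported on a finite projection. Approximating $d$ in norm under that projection, we may further assume that
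\[
d=\sum_{i=1}^n\delta_ie_i,\qquad \delta_1>\dots>\delta_n,
\]
where the $e_i$ are nonzero orthogonal projections with sum $1$, and $e_i$ is finite whenever $\delta_i\neq0$. Let $c$ be the unitary conjugate of $b$ given by Lemma \ref{sorting}.

Suppose that $\delta_k>0$. Put $p=e_1+\dots+e_k$ and $t=\min\spec(ce_k)$. Then $p$ is finite and $(c-t)_+=p(c-t)$. Therefore
\[
\tau(p(a-r-t))\leq\tau((a-r-t)_+)\leq\tau((c-t)_+)=\tau(p(c-t)),
\]
that is, $\tau(p(a-c))\leq r\tau(p)$. Since $d_+$ is a linear combination of such projections $p$ with positive coefficients, we obtain
\[
\tau(d_+(a-c))\leq r\tau(d_+).
\]
The same argument for $-a$, $-c$, and $-d$, with the $e_i$ in reverse order, gives $\tau(d_-(c-a))\leq r\tau(d_-)$. Adding the two inequalities, we get $\phi(a-c)\leq r\tau(|d|)=r\|\phi\|$.

\medskip
\emph{Case 2: $M$ is of type III.} Let $\beta_+=\max\spec(b)$ and $\beta_-=\min \spec(b)$. Take $t=\beta_+$ in the first inequality of \eqref{ineqs} and $t=-\beta_-$ in the second. As $\tau$ is faithful, we find that
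\[
\beta_--r\leq a\leq \beta_++r.
\]
Let $\phi=\phi_+-\phi_-$ be the Jordan decomposition, and let $e_+$ and $e_-$ be the (orthogonal) supports of $\phi_+$ and $\phi_-$. It suffices to find a unitary conjugate $c$ of $b$ with $ce_\pm=\beta_\pm e_\pm$, because then
\[
\phi(a-c)=\phi_+(a-\beta_+)+\phi_-(\beta_--a)\leq r\|\phi_+\|+r\|\phi_-\|=r\|\phi\|.
\]

If $b$ is a scalar, take $c=b$. Otherwise the spectral projections $q_\pm=1_{\{\beta_\pm\}}(b)$ are nonzero and orthogonal. By (F2) there are projections $p_n\nearrow1$ with $1-p_n\sim1$. Since $\phi(p_n\cdot p_n)\to\phi$ in norm, we may assume that $1-e_+-e_-\sim 1$. Again by (F2), we can write $q_\pm=q_\pm'+q_\pm''$ with $q_\pm'\sim q_\pm''\sim q_\pm$ and find projections $f_\pm\leq q_\pm'$ with $f_\pm\sim e_\pm$. Then
\[
1-f_+-f_-\geq (1-q_+-q_-)+q_+''+q_-''\sim 1,
\]
so $1-f_+-f_-\sim 1\sim 1-e_+-e_-$. Hence there is a unitary $u$ with $uf_\pm u^*=e_\pm$, and $c=ubu^*$ is as required.
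\end{proof}

\begin{remark}
The restriction to normal functionals is what allows a single trace to suffice. For instance, let $M=B(H)$ with $H$ nonseparable, let $a=1$, and let $b$ be a projection of countably infinite rank. Then $a\prec_{\Tr,0}b$, although $a$ is at distance $1$ from $\co\{ubu^*\mid u\in\U(M)\}$. By the next proposition, that distance is detected in another factor representation of $B(H)$.
\end{remark}

\section{Majorization in arbitrary C*-algebras}\label{general}

We regard the bounded functionals on a C*-algebra $A$ as normal functionals on $A^{**}$.

\begin{proposition}\label{reduction}
Let $A$ be a unital C*-algebra and $a,b\in A_\sa$. Suppose that the distance $\rho$ from $a$ to $\co\{ubu^*\mid u\in \U(A)\}$ is nonzero. Then there exist a factor $M$, a unital $*$-homomorphism $\pi\colon A\to M$, and a normal selfadjoint functional $\phi$ on $M$ of norm $1$ such that
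\[
\phi(\pi(a)-v\pi(b)v^*)\geq\rho\quad\hbox{for all }v\in \U(M).
\]
\end{proposition}

\begin{proof}
For selfadjoint $\psi\in A^*$ define
\[
\Delta(\psi)=\inf_{u\in \U(A)}\psi(a-ubu^*)=\inf_{u\in \U(A^{**})}\psi(a-ubu^*).
\]
The two infima agree by Kaplansky's theorem. Since $\Delta(\psi)\leq\psi(a-y)$ for every $y$ in the convex hull, we have $\Delta(\psi)\leq\rho\|\psi\|$. Consider the set
\[
F=\{\psi\in A^*\mid \psi=\psi^*,\ \|\psi\|\leq1,\ \psi(a-ubu^*)\geq \rho\hbox{ for all }u\in \U(A)\}.
\]
It is convex and weak* compact. It is also nonempty, as we see by separating the convex hull from the open ball in $A_\sa$ with center $a$ and radius $\rho$. By the Krein--Milman theorem, $F$ has an extreme point $\phi$.

Let $z\in A^{**}$ be a central projection, and put $\phi_1=\phi(z\,\cdot)$ and $\phi_2=\phi((1-z)\,\cdot)$. Then $\|\phi\|=\|\phi_1\|+\|\phi_2\|$. We also have $\Delta(\phi)=\Delta(\phi_1)+\Delta(\phi_2)$, because the components of a unitary in $zA^{**}$ and $(1-z)A^{**}$ can be chosen independently. Thus
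\[
\rho\leq\Delta(\phi)=\Delta(\phi_1)+\Delta(\phi_2)\leq\rho\|\phi_1\|+\rho\|\phi_2\|=\rho\|\phi\|\leq\rho.
\]
It follows that $\|\phi\|=1$ and $\Delta(\phi_i)=\rho\|\phi_i\|$ for $i=1,2$. If $\phi_1$ and $\phi_2$ were both nonzero, then $\phi_1/\|\phi_1\|$ and $\phi_2/\|\phi_2\|$ would be distinct points of $F$ having $\phi$ as a proper convex combination. So one of $\phi_1$ and $\phi_2$ is zero.

Now let $z_0$ be the smallest central projection of $A^{**}$ with $\phi=\phi(z_0\,\cdot)$. By the previous paragraph, every central projection $z\leq z_0$ equals $0$ or $z_0$. Hence $M=z_0A^{**}$ is a factor. The map $\pi(x)=z_0x$ and the restriction of $\phi$ to $M$ have the required properties, since $\Delta(\phi)=\rho$ and $v+(1-z_0)\in\U(A^{**})$ for every $v\in\U(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
One implication is Proposition \ref{easy}. For the other, assume that $a\prec_{\tau,r}b$ for all $\tau\in \T(A)$, and let $\rho$ be the distance in question. We may suppose that $\rho>0$. Take $M$, $\pi$, and $\phi$ from Proposition \ref{reduction}. Since $\tau_M\circ\pi\in \T(A)$ and $\pi$ commutes with continuous functional calculus, we have $\pi(a)\prec_{\tau_M,r}\pi(b)$. Proposition \ref{factor} now gives
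\[
\rho\leq\inf_{v\in \U(M)}\phi(\pi(a)-v\pi(b)v^*)\leq r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r=0$ in Theorem \ref{distance}.
\end{proof}

\begin{remark}
The proof shows that in both theorems it is enough to test the inequalities on the traces $\tau_M\circ\pi$, where $\pi$ is a factor representation of $A$ and $M=\pi(A)''$.
\end{remark}

\end{document}
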